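# Instance-Optimal Estimation of the Average Degree of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a parameter-oblivious algorithm that estimates the average degree $d$ of a graph within a factor $1\pm\varepsilon$, with probability $1-\delta$, using $O\big((\kappa/\varepsilon^2+1/\varepsilon)\log(1/\delta)\big)$ `Degree` and `RandEdge` queries in expectation. Here $\kappa$ is an explicit function of the degrees. It is at most $2\alpha/d$, where $\alpha$ is the arboricity, and at most $d/2$ when no vertex is isolated. This improves the $\widetilde O(\varepsilon^{-2}\alpha/d)$ and $\widetilde O(\varepsilon^{-2}\min(d,\alpha/d))$ bounds of [Chanda, 2025], on some graphs by a factor of order $n^{1/3}$.

The bound is optimal graph by graph. For fixed $\varepsilon$ and $\delta$, no correct algorithm with these queries beats it by more than a constant factor on any graph with $\Omega(n)$ edges. Its dependence on $\varepsilon$ and $\delta$ is also optimal on every graph, as long as it stays below the birthday bound of that graph.

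We also determine how many random edges are needed. With $O(\frac{\alpha}{\varepsilon^2d}\log\frac1\delta)$ `Degree` queries, $O(\varepsilon^{-2}\log\frac1\delta)$ `RandEdge` queries suffice. That many are necessary even with $o(n/d)$ `Degree` queries. The previous bounds were $\widetilde O(\varepsilon^{-2})$ and $\Omega(\varepsilon^{-1})$.

## 1 Introduction

Average degree estimation is one of the oldest problems in sublinear-time graph algorithms [Fei06, GR08]. Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m\ge1$ edges. Write $d_v$ for the degree of $v$ and $d=2m/n$ for the average degree. The arboricity $\alpha$ is the least number of forests covering $E$. An *$(\varepsilon,\delta)$-estimator* is an algorithm that, on every such graph, outputs $\widehat d\in(1\pm\varepsilon)d$ with probability at least $1-\delta$. It has two queries.

- `Degree`: returns a uniformly random vertex and its degree. The form `Degree`$(v)$ returns $d_v$ for a vertex $v$ seen earlier.
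- `RandEdge`: returns the endpoints of a uniformly random edge, in random order.

Estimators are *parameter-oblivious*: they are told neither $n$ nor $\alpha$. As in [BT24, FS26], vertex names can only be tested for equality.

Feige [Fei06] obtained a $(2+\varepsilon)$-approximation from degrees alone. Goldreich and Ron [GR08] reached $1\pm\varepsilon$ with about $\sqrt{n/d}$ degree and neighbour queries. Given a bound on the arboricity, $O(\alpha/(\varepsilon^2d))$ such queries suffice [ERS19, ES26]. Eden, Rubinfeld and Vasilyan [ERV25] used random edges to dispense with the advice on $\alpha$ when $n$ is known.

A second line of work treats unknown $n$ [DKS14, BT24, BCS26]. For graphs without isolated vertices, Beretta and Tětek [BT24] use $\widetilde O(d/\varepsilon^2)$ queries. Beretta, Chakrabarty and Seshadhri [BCS26] use $\widetilde O(\varepsilon^{-2}\min(d,\sqrt{n/d}))$ queries, including neighbour queries.

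The closest work is that of Chanda [Cha25]. Its main theorem uses $\widetilde O(\alpha/(\varepsilon^2d))$ `Degree` and $\widetilde O(1/\varepsilon^2)$ `RandEdge` queries, where $\widetilde O$ hides powers of $\log\alpha$. More recently, Fan and Shin [FS26] characterized the estimation of $m$ from random edges by the matching number. Bhattacharya, Mondal and Pradhan [BMP26] gave almost instance-optimal bounds for estimating a sum from proportional samples. These two results concern $m$, which does not determine $d$ when $n$ is unknown.

The known bounds for $d$ are matched only by specially built graphs. We ask for more.

> *Is one algorithm optimal on each individual graph, and exactly how many random edges does the problem require?*

We give such an algorithm and identify its complexity. Instance optimality is meant in the sense of [GKN20, NRTT24]: a competitor may be designed for the graph $G$, but must be correct on all graphs. We also answer the second question up to a constant factor.

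Section 2 states the results and Section 3 explains the ideas. Section 4 collects preliminaries. Sections 5 and 6 contain the algorithms and the lower bounds.

## 2 Overview of Our Results

Throughout, $0<\varepsilon\le1/16$ and $0<\delta\le1/10$. The hidden constants in all theorems are absolute. For an edge $e=uv$, let $h_e=2/(1/d_u+1/d_v)$ be the harmonic mean of its endpoint degrees. Define the *overlap* $\omega$, the *imbalance* $\kappa$ and the bound $Q(G)$ by
$$\omega=\frac1m\sum_{e\in E}\frac{2d}{d+h_e},\qquad \kappa=\frac1\omega-1,\qquad Q(G)=\Big(\frac{\kappa}{\varepsilon^2}+\frac1\varepsilon\Big)\ln\frac1\delta .$$

> **Theorem 1 (Upper Bound – General Graphs).** There is an $(\varepsilon,\delta)$-estimator that makes $O(Q(G))$ queries in expectation on every graph $G$.

**Remark (Comparison with earlier bounds).** Always $0\le\kappa\le2\alpha/d$, and $\kappa<d/2$ if no vertex is isolated (Lemma 9). So Theorem 1 implies both total query bounds of [Cha25], without their logarithmic factors.

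The gain can be polynomial. For even $s$, take a clique on $s^2$ vertices and a disjoint $s$-regular graph on $s^3$ vertices. Then $\min(d,\alpha/d)=\Theta(n^{1/3})$. At least half the edges have $h_e\le d$, so $\kappa\le1$. For regular graphs and biregular bipartite graphs, $\kappa=0$ and the dependence on $\varepsilon$ drops to $1/\varepsilon$.

The next theorem counts the two queries separately, as the main theorem of [Cha25] does.

> **Theorem 2 (Upper Bound – Few `RandEdge` Queries).** There is an $(\varepsilon,\delta)$-estimator that makes $O\big(\frac{\alpha}{\varepsilon^2d}\log\frac1\delta\big)$ `Degree` and $O\big(\frac1{\varepsilon^2}\log\frac1\delta\big)$ `RandEdge` queries in expectation.

Our first two lower bounds apply to an arbitrary input graph.

> **Theorem 3 (Lower Bound – Every Graph).** For every graph $G$, every $(\varepsilon,\delta)$-estimator makes $\Omega(\min(1+\kappa,\sqrt n))$ queries in expectation on $G$.

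Under the standing assumption $m=\Omega(n)$ of [Cha25], we have $\kappa=O(\sqrt n)$ (Lemma 9). Hence, for fixed $\varepsilon$ and $\delta$, the complexity of each such graph is $\Theta(1+\kappa)$, and Theorem 1 attains it.

To track $\varepsilon$ and $\delta$, define the *birthday bound* $\beta(G)=m/\sqrt{\sum_vd_v^2}$. This is the scale at which sampled vertices can start to repeat. Call an estimator *degree-only* if it never compares vertex names. Our algorithms and the main algorithm of [Cha25] are degree-only.

> **Theorem 4 ($\varepsilon,\delta$-Sensitive Lower Bound).** For every graph $G$, every $(\varepsilon,\delta)$-estimator makes $\Omega(\min(Q(G),\beta(G)))$ queries in expectation on $G$. Every degree-only one makes $\Omega(Q(G))$.

> **Theorem 5 (Lower Bound – `RandEdge`).** Fix an $(\varepsilon,\delta)$-estimator and an integer $s\ge1$. There are arbitrarily large graphs with $\alpha\le s$ and $2s/3\le d\le2s$ on which it makes, in expectation, $\Omega(\varepsilon^{-2}\log\frac1\delta)$ `RandEdge` queries or $\Omega(n/d)$ `Degree` queries. This holds even if it is given $n$.

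**Remark (Tightness of Theorem 2).** Theorem 5 matches the `RandEdge` bound. For the total, take cliques on $2\alpha$ vertices and enough isolated vertices that $d\le\alpha/2$. Then $\kappa=(2\alpha-1-d)/(2d)\ge\alpha/(4d)$. Disjoint copies make $\beta$ arbitrarily large and preserve $\kappa$, so Theorem 4 gives $\Omega(\frac{\alpha}{\varepsilon^2d}\log\frac1\delta)$.

Finally, instance optimality extends to a prescribed budget of random edges.

> **Theorem 6 (Optimal Trade-off).** For every $r\ge\varepsilon^{-2}\ln\frac1\delta$ there is an $(\varepsilon,\delta)$-estimator $\mathcal A_r$ that makes $O(r)$ `RandEdge` queries in expectation and has the following property. Suppose some $(\varepsilon,\delta)$-estimator makes at most $q$ `Degree` and $r$ `RandEdge` queries in expectation on $G$, and either is degree-only or has $q+r\le\beta(G)/32$. Then, conditioned on an event of probability at least $1-\delta$, $\mathcal A_r$ makes $O(q+r)$ `Degree` queries in expectation on $G$.

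| For constant $\delta$ | [Cha25] | This paper |
|---|---|---|
| Total queries | $\widetilde O(\alpha/(\varepsilon^2d))$ | $O(\kappa/\varepsilon^2+1/\varepsilon)$ |
| Total, no isolated vertices | $\widetilde O(\min(d,\alpha/d)/\varepsilon^2)$ | $O(\kappa/\varepsilon^2+1/\varepsilon)$ |
| `Degree` and `RandEdge` | $\widetilde O(\alpha/(\varepsilon^2d))$ and $\widetilde O(1/\varepsilon^2)$ | $O(\alpha/(\varepsilon^2d))$ and $O(1/\varepsilon^2)$ |
| `RandEdge` needed with $o(n/d)$ `Degree` | $\Omega(1/\varepsilon)$ | $\Omega(1/\varepsilon^2)$ |

## 3 Overview of Techniques and Key Ideas

### 3.1 Setup and Notation

Put $\ell=\ln(1/\delta)$ and $k=\ell/\varepsilon^2$. A *vertex sample* is one `Degree` query at a random vertex. An *edge sample* is a `RandEdge` query followed by `Degree` queries at both endpoints. For $e=uv$, write $d_e=\min(d_u,d_v)$.

Given a real threshold $\tau>0$, let $L=\{v:d_v\le\tau\}$ be the *light* vertices and $H=V\setminus L$ the *heavy* ones. We use two statistics with values in $[0,1]$:
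$$X_\tau(v)=\min\Big(1,\frac{d_v}\tau\Big),\qquad Y_\tau(uv)=\frac12\min\Big(1,\frac\tau{d_u}\Big)+\frac12\min\Big(1,\frac\tau{d_v}\Big).$$
Let $a(\tau)$ and $b(\tau)$ be their means over a uniform vertex and a uniform edge. Both are continuous, $a$ is non-increasing, and $b$ is non-decreasing with range $(0,1]$. Put $\rho=a(d)$.

Let $\mathcal S$ consist of the edges and the isolated vertices. We compare two distributions on $\mathcal S$.

- $\mu$ is uniform on $E$.
- $\nu$ picks a uniform vertex and returns a uniform incident edge, or the vertex itself if it is isolated.

Thus $\nu(uv)=(1/d_u+1/d_v)/n$ and $w_e:=\nu(e)/\mu(e)=d/h_e$. It follows that
$$\omega=\sum_{x\in\mathcal S}\frac{2\mu(x)\nu(x)}{\mu(x)+\nu(x)},\qquad 2(1-\omega)=\sum_{x\in\mathcal S}\frac{(\mu(x)-\nu(x))^2}{\mu(x)+\nu(x)}.\tag{1}$$
Let $S_\tau\subseteq\mathcal S$ consist of the isolated vertices and the edges with a light endpoint. We write $\mu[f]$ and $\nu[f]$ for expectations.

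### 3.2 Upper Bound

**Capping the degrees.** Every threshold satisfies $d=\tau a(\tau)/b(\tau)$. Ratios of a vertex statistic and an edge statistic appear in [BT24], which discards low degrees, and in [Cha25], which discards high degrees. Our ratio discards neither. It is an instance of Bennett's acceptance ratio identity, known in statistics as bridge sampling [Ben76, MW96].

**Finding a threshold.** The functions $a$ and $b$ cross at $\tau=d$. We sample until their empirical sums cross at a large enough height. One supermartingale controls all sample sizes at once, which avoids the logarithmic cost of searching over guesses.

**Using both endpoints.** For $\tau$ slightly below $d$, both statistics have relative variance $O(\kappa)$. This needs the average over both endpoints in $Y_\tau$. The distribution $\nu$ governs the analysis, although the algorithm cannot sample from it.

### 3.3 Lower Bound

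For Theorem 3 we add a twin of every vertex of degree at most $d$. This nearly halves the average degree and is hard to notice.

For Theorem 4 we show that every positive rational reweighting of $\mathcal S$ is realized by a simple graph. We then choose a reweighting that moves $d$ while barely changing the samples.

For Theorem 5 we hide bits in blocks whose typical vertex has the same degree for either value of the bit.

## 4 Preliminaries

We use two known results. Standard inequalities are listed in Appendix D.

**Lemma 7 ([CN85, NW64]).** We have $\sum_{e}d_e\le2\alpha m$ and $d/2\le\alpha\le\lceil\sqrt m\rceil$.

**Lemma 8 (Dagum, Karp, Luby and Ross [DKLR00, AA Theorem]).** There is an algorithm `MeanEst`$(Z,\varepsilon,\delta)$ with the following guarantee. Given independent samples of any $Z\in[0,1]$ with unknown mean $p>0$, it outputs a value in $(1\pm\varepsilon)p$ with probability at least $1-\delta$. Its expected number of samples is
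$$O\Big(\Big(\frac{\operatorname{Var}Z}{\varepsilon^2p^2}+\frac1{\varepsilon p}\Big)\log\frac1\delta\Big).$$

Since $\operatorname{Var}Z\le p$, this number is always $O(k/p)$. Next we relate $\kappa$ to the usual parameters.

**Lemma 9.** We have $0\le\kappa\le2\alpha/d\le2n/\sqrt m$. If no vertex is isolated, then $\kappa\le(d-1)/2$.

*Proof.* By (1), $\omega\le1$. Since $h_e\le2d_e$, Lemma 7 shows that the mean of $h_e$ is at most $4\alpha$. Jensen's inequality gives $\omega\ge2d/(d+4\alpha)$, so $\kappa\le2\alpha/d$. The next inequality uses $\alpha\le2\sqrt m$. Without isolated vertices, $\nu$ is supported on $E$ and $w_e\le d$. Then $\omega=\nu[2/(1+w)]\ge2/(1+d)$. ∎

**Lemma 10.** For every $\tau>0$:

1. $d=\tau a(\tau)/b(\tau)$. In particular, $b(d)=\rho$.
2. $\min(a(\tau),b(\tau))\ge\rho\min(\tau/d,d/\tau)$.
3. $\rho\le\omega\le4\rho$. Equivalently, $1+\kappa\le1/\rho\le4(1+\kappa)$.
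4. $1-a(\tau)\le|L|/n\le\nu(S_\tau)$ and $\mu(S_\tau)\le\frac1m\sum_{v\in L}d_v\le2b(\tau)$.

*Proof.* For part 1, both $n\tau a(\tau)$ and $2m\,b(\tau)$ equal $\sum_v\min(d_v,\tau)$.

For part 2, if $\tau\ge d$ then $b(\tau)\ge\rho$ and $a(\tau)=b(\tau)d/\tau$. The case $\tau\le d$ is symmetric.

For part 3, average the following over the edges:
$$Y_d(e)\le\min(1,w_e)\le\frac{2w_e}{1+w_e}\le2\min(1,w_e)\le4Y_d(e).$$

For part 4, note that $X_\tau=1$ on $H$, and that $\nu$ returns an element of $S_\tau$ whenever it starts in $L$. Also, at most $\sum_{v\in L}d_v\le\sum_v\min(d_v,\tau)=2m\,b(\tau)$ edges meet $L$. ∎

## 5 The Algorithm

We first give two ways to choose a threshold, then an estimator that takes a threshold as advice, and then their combinations.

### 5.1 The Building Blocks

For independent vertex samples $v_i$ and edge samples $e_i$, put
$$A_s(\tau)=\sum_{i\le s}X_\tau(v_i),\qquad B_s(\tau)=\sum_{i\le s}Y_\tau(e_i).$$
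The two lemmas of this subsection are proved in Appendix B.

> **Algorithm 1: `Balance`$(K)$**
>
> For $s=1,2,\dots$:
> 1. Take one vertex sample $v_s$ and one edge sample $e_s$.
> 2. If some $\tau>0$ satisfies $A_s(\tau)=B_s(\tau)\ge K$, return the least such $\tau$ as $\widetilde d$.

**Lemma 11.** Let $K\ge2$. `Balance` runs for at most $2(K+1)/\rho$ rounds in expectation. Its error $R=\max(\widetilde d/d,\,d/\widetilde d)$ satisfies $\mathbb E[R\cdot\mathbf 1_{R\ge2}]\le25e^{-K/9}$.

> **Algorithm 2: `EdgeThreshold`$(t,\delta)$, for an integer $t\ge4$**
> 1. Set $K=\lceil4\ell\rceil$ and take $s=tK$ edge samples.
> 2. Return the least $\tau$ with $B_s(\tau)=K$.

**Lemma 12.** The output $\tau$ of `EdgeThreshold` satisfies:

1. $b(\tau)\le2/t$ with probability at least $1-\delta$;
2. $\mathbb E[1/b(\tau)]\le6t$;
3. $\mathbb E[1/a(\tau)]\le32\alpha/d$.

### 5.2 Estimating with Advice

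> **Algorithm 3: `Ratio`$(\tau,\varepsilon,\delta)$**
> 1. Set $\widehat a=$ `MeanEst`$(X_\tau,\varepsilon/3,\delta/2)$, using new vertex samples.
> 2. Set $\widehat b=$ `MeanEst`$(Y_\tau,\varepsilon/3,\delta/2)$, using new edge samples.
> 3. Return $\tau\widehat a/\widehat b$, or $0$ if $\widehat b=0$.

**Lemma 13.** For every $\tau>0$, `Ratio` is an $(\varepsilon,\delta)$-estimator. It takes $O(k/a(\tau))$ vertex samples and $O(k/b(\tau))$ edge samples in expectation.

*Proof.* Both calls succeed with probability at least $1-\delta$. The quotient of two numbers in $1\pm\varepsilon/3$ lies in $1\pm\varepsilon$. Now apply Lemma 10(1) for correctness and Lemma 8 for the cost. ∎

The advice therefore affects only the cost. The next lemma is where $\kappa$ enters.

**Lemma 14.** If $d/16\le\tau\le d/4$, then `Ratio` makes $O(Q(G))$ queries in expectation.

*Proof.* Put $\chi=2(1-\omega)$ and $\theta=\tau/d\le1/4$.

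An edge in $S_\tau$ has $w_e\ge d/(2\tau)\ge2$. So $\nu\ge2\mu$ on all of $S_\tau$, and there $(\mu-\nu)^2/(\mu+\nu)\ge\nu/6$. By (1),
$$\nu(S_\tau)\le6\chi,\qquad\mu(S_\tau)\le3\chi .$$
Since $X_\tau=1$ on $H$, Lemma 10(4) gives
$$\operatorname{Var}X_\tau\le\mathbb E(1-X_\tau)^2\le|L|/n\le6\chi.$$

For an edge outside $S_\tau$ we have $Y_\tau(e)=\theta w_e\le1$. Hence
$$(Y_\tau(e)-\theta)^2=\theta(\theta+\theta w_e)\frac{(w_e-1)^2}{w_e+1}\le\frac{(w_e-1)^2}{w_e+1}.$$
By (1), the right side has $\mu$-mean at most $\chi$. Therefore
$$\operatorname{Var}Y_\tau\le\mathbb E(Y_\tau-\theta)^2\le\mu(S_\tau)+\chi\le4\chi.$$

Let $Z$ be either statistic and $p$ its mean. By Lemma 10(2) and (3), $p\ge\omega/64$. Using also $\operatorname{Var}Z\le p$, we get
$$\frac{\operatorname{Var}Z}{p^2}=O\Big(\min\Big(\frac1\omega,\frac{1-\omega}{\omega^2}\Big)\Big)=O\Big(\frac{1-\omega}\omega\Big)=O(\kappa).$$
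Here we use the first term of the minimum if $\omega\le1/2$, and the second otherwise. Lemma 8 now bounds the cost by $O\big((\kappa/\varepsilon^2+(1+\kappa)/\varepsilon)\ell\big)=O(Q(G))$. ∎

### 5.3 Estimating without Advice

> **Algorithm 4: `Estimate`$(\varepsilon,\delta)$**
> 1. Set $\widetilde d=$ `Balance`$(\lceil9\ln(25/\varepsilon)\rceil)$.
> 2. Return `Ratio`$(\widetilde d/8,\varepsilon,\delta)$.

> **Algorithm 5: `FewEdges`$(t,\varepsilon,\delta)$**
> 1. Set $\tau=$ `EdgeThreshold`$(t,\delta)$.
> 2. Return `Ratio`$(\tau,\varepsilon,\delta)$.

Both are $(\varepsilon,\delta)$-estimators by Lemma 13.

### 5.4 Final Bounds

*Proof of Theorem 1.* We use `Estimate`. By Lemmas 11 and 10(3), its first line costs $O((1+\kappa)\log(1/\varepsilon))=O(Q(G))$ in expectation.

If $R<2$, then $\widetilde d/8\in[d/16,d/4]$ and Lemma 14 applies. If $R\ge2$, both means are at least $\rho/(8R)$ by Lemma 10(2), so `Ratio` has conditional expected cost $O(kR/\rho)$. Lemma 11 gives $\mathbb E[R\cdot\mathbf 1_{R\ge2}]\le\varepsilon$. This case therefore contributes
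$$O(\varepsilon k/\rho)=O((1+\kappa)\ell/\varepsilon)=O(Q(G)).\qquad∎$$

*Proof of Theorem 2.* By Lemmas 12 and 13, `FewEdges` takes $O(tk)$ edge samples and $O(k\alpha/d)$ vertex samples in expectation. Set $t=4$. The $O(k)$ `Degree` queries at endpoints are absorbed because $\alpha/d\ge1/2$. ∎

## 6 Lower Bounds

In the lower bounds we reveal endpoint degrees for free and count only samples.

### 6.1 Lower Bounds: Every Graph

*Proof of Theorem 3.* An estimator makes a query with probability at least $1/2$. Otherwise it would answer in $(1\pm\varepsilon)d$ with probability at least $0.4$ on every input, which is impossible. This proves the theorem if $\rho>1/16$, so assume $\rho\le1/16$.

Use the threshold $\tau=d$. Lemma 10(4) gives $|H|\le\rho n$ and $\sum_{v\in L}d_v\le2\rho m$. Also $d\le\rho n$, because $X_d(v)\ge d_v/n$ for every $v$.

Build a graph $F$ from a set $W$ of $\lfloor d\rfloor$ new vertices and a twin $v'$ of each $v\in L$. Join $v'$ to any $d_v$ vertices of $W$. Let $G'$ be the disjoint union of $G$ and $F$. Its average degree satisfies
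$$d'\le\frac{1+2\rho}{2-\rho}\,d<0.6\,d .$$
So no answer is correct for both graphs.

Let $T_0=\min(1/\rho,\sqrt n)/20$ and $T=\lfloor T_0\rfloor$. Draw $T$ samples of each kind in advance. In a *reference experiment*, the edge samples come from $G$, and each vertex sample has a new name and the degree of a uniform vertex of $L$. We couple each graph with this experiment, up to renaming.

- For $G$, the coupling fails only if a vertex sample lies in $H$, or coincides with another vertex sample or a sampled endpoint. This has probability at most $\rho T+3T^2/n$.
- For $G'$, it fails only if a vertex sample lies in $H\cup W$, an edge sample lies in $F$, or one of the same coincidences occurs. This has probability at most $4\rho T+3T^2/n$.

Repetitions among the edge samples occur identically in the three coupled experiments. So the views on $G$ and $G'$ have total variation distance at most $5\rho T+6T^2/n<0.3$.

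Suppose the estimator makes at most $T_0/4$ queries in expectation on $G$. With probability at least $3/4-\delta\ge0.65$, it stops within $T$ queries and answers in $(1\pm\varepsilon)d$. It then does so on $G'$ with probability above $0.35>\delta$, a contradiction. Finally, $1/\rho\ge1+\kappa$. ∎

### 6.2 Lower Bounds: $\varepsilon,\delta$-Sensitive

Call an $(\varepsilon,\delta)$-estimator *$(q,r)$-limited on $G$* if both of the following hold.

- On $G$ it takes at most $q$ vertex samples and $r$ edge samples in expectation.
- It is degree-only, or $q+r\le\beta(G)/32$.

Let $P_V$ be the law of the degree of a vertex sample, and $P_E$ the law of the degree pair of an edge sample. Primes refer to a second graph $G'$. The next two lemmas are proved in Appendix C.

**Lemma 15.** If some estimator is $(q,r)$-limited on $G$, and $|d-d'|>\varepsilon(d+d')$, then
$$q\,\mathrm{KL}(P_V\|P_V')+r\,\mathrm{KL}(P_E\|P_E')\ge\ell/50 .$$

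For a positive function $f$ on $\mathcal S$, put $\mu^f=f\mu/\mu[f]$ and $\nu^f=f\nu/\nu[f]$.

**Lemma 16.** For every $f:\mathcal S\to\mathbb Q_{>0}$ there is a simple graph $G'$ with
$$d'=d\,\frac{\mu[f]}{\nu[f]},\qquad\mathrm{KL}(P_V\|P_V')\le\mathrm{KL}(\nu\|\nu^f),\qquad\mathrm{KL}(P_E\|P_E')\le\mathrm{KL}(\mu\|\mu^f).$$

Together they turn any function that separates $\mu$ from $\nu$ into a lower bound.

**Lemma 17.** Let $\phi:\mathcal S\to[-1,1]\cap\mathbb Q$ have gap $g=|\mu[\phi]-\nu[\phi]|\ge8\varepsilon$. If some estimator is $(q,r)$-limited on $G$, then
$$q\operatorname{Var}_\nu\phi+r\operatorname{Var}_\mu\phi\ge g^2k/3200 .$$

*Proof.* Choose a rational $\eta\in(3\varepsilon/g,4\varepsilon/g]$ and put $f=1+\eta\phi$. Then $1/2\le f\le3/2$. The graph of Lemma 16 satisfies
$$\frac{|d-d'|}{d+d'}=\frac{\eta g}{\mu[f]+\nu[f]}>\varepsilon .$$
For $\pi\in\{\mu,\nu\}$ and $\bar f=\pi[f]$,
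$$\mathrm{KL}(\pi\|\pi^f)=\pi\Big[\ln\frac{\bar f}f\Big]\le\pi\Big[\frac{\bar f}f\Big]-1=\pi\Big[\frac{(f-\bar f)^2}{f\bar f}\Big]\le4\eta^2\operatorname{Var}_\pi\phi .$$
Since $4\eta^2\le64\varepsilon^2/g^2$, Lemma 15 gives the claim. ∎

*Proof of Theorem 4.* Let $q$ and $r$ be the expected numbers of vertex and edge samples on $G$. We may assume the estimator is $(q,r)$-limited, since otherwise it is not degree-only and $q+r>\beta(G)/32$. We show that $q+r=\Omega(Q(G))$.

*Case 1: $1-\omega\ge4\varepsilon$.* Take $\phi=(\mu-\nu)/(\mu+\nu)$. Then $\mu[\phi]+\nu[\phi]=0$, and (1) gives
$$\mu[\phi]-\nu[\phi]=\mu[\phi^2]+\nu[\phi^2]=2(1-\omega).$$
So $g=2(1-\omega)$ and $\operatorname{Var}_\mu\phi+\operatorname{Var}_\nu\phi=2\omega(1-\omega)$. Lemma 17 yields $q+r\ge\kappa k/1600$. This is $\Omega(Q(G))$ because $\kappa\ge4\varepsilon$.

*Case 2: $1-\omega<4\varepsilon$.* Now $\kappa\le6\varepsilon$, so $Q(G)\le7\ell/\varepsilon$. Choose a rational $\gamma\in(2\varepsilon,3\varepsilon]$. Let $G'$ consist of disjoint copies of $G$ and new isolated vertices, the latter forming a $\gamma$ fraction of all vertices.

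Then $d'=(1-\gamma)d$ and $P_E'=P_E$. Also $P_V'\ge(1-\gamma)P_V$ pointwise, so $\mathrm{KL}(P_V\|P_V')\le-\ln(1-\gamma)\le6\varepsilon$. Lemma 15 gives $q\ge\ell/(300\varepsilon)$. ∎

### 6.3 Lower Bounds: Power of `RandEdge`

The blocks below generalize Feige's comparison of a star with a matching [Fei06]. Encoding biased bits in graph blocks follows [AN22, Cha25]. Fan and Shin [FS26] use related degree-preserving gadgets for an $\Omega(\varepsilon^{-2})$ bound in the model without vertex samples.

*Proof of Theorem 5.* Let $M=\lceil k\rceil$ and let $D$ be any positive multiple of $2s$. For $x\in\{0,1\}^M$, the graph $G_x$ has $M$ blocks, each with $s$ centres and $D$ leaves.

- If $x_i=1$, block $i$ is complete bipartite between its centres and its leaves.
- If $x_i=0$, its centres are isolated and its leaves form disjoint copies of $K_{s,s}$.

Every leaf has degree $s$. Every nontrivial component is a union of $s$ stars, so $\alpha\le s$. Moreover $n=M(D+s)$ and
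$$d=d_0(1+|x|/M),\qquad\text{where } d_0=\frac{sD}{D+s}\in[2s/3,s].$$

We simulate the samples by reading bits of $x$. A vertex sample needs a bit only if it is a centre, which has probability $s/(D+s)$. For an edge sample, read a uniform bit $x_i$ and accept it with probability $(1+x_i)/2$. Repeat until acceptance, then return a uniform edge of block $i$.

Thus an estimator taking $q_x$ vertex samples and $r_x$ edge samples in expectation on $G_x$ reads at most $2r_x+q_xs/(D+s)$ bits in expectation.

Let $\mathcal D_0$ and $\mathcal D_1$ have independent bits with means $1/2$ and $1/2+6\varepsilon$. One bit has divergence $-\frac12\ln(1-144\varepsilon^2)\le165\varepsilon^2$. By Hoeffding's inequality, $|x|/M\le1/2+\varepsilon$ under $\mathcal D_0$ and $|x|/M\ge1/2+5\varepsilon$ under $\mathcal D_1$, each except with probability $\delta^2$.

Let $T$ be the expected number of reads under $\mathcal D_0$, and abort before exceeding $8T$ reads. Let $\mathcal E$ be the event that the run finishes with output at most $(1+\varepsilon)(3/2+\varepsilon)d_0$. This value is smaller than $(1-\varepsilon)(3/2+5\varepsilon)d_0$. Hence
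$$\Pr_{\mathcal D_0}[\mathcal E]\ge\tfrac78-\delta-\delta^2\ge\tfrac34,\qquad\Pr_{\mathcal D_1}[\mathcal E]\le1.1\,\delta .$$
The run sees at most $8T$ independent bits. By (D5),
$$8T\cdot165\varepsilon^2\ge\tfrac34\ln\frac1{1.1\delta}-\ln2\ge\frac\ell3 .$$
So some $x$ has $2r_x+q_xs/(D+s)\ge k/4000$. For this $x$, either $r_x=\Omega(k)$ or $q_x=\Omega(k(D+s)/s)=\Omega(n/d)$. All the graphs $G_x$ have the same $n$, so knowing $n$ does not help. ∎

*Proof of Theorem 6.* Let $\mathcal A_r$ be `FewEdges` with $t=\lceil102400\,r/k\rceil$. It takes $O(tk)=O(r)$ edge samples in expectation.

Condition on $b(\tau)\le2/t$, which has probability at least $1-\delta$ by Lemma 12. The expected number of edge samples remains $O(r)$. By Lemma 13, it suffices to show that $k/a(\tau)=O(q+r)$ for each such $\tau$. This is clear if $a(\tau)\ge1/4$.

Otherwise let $\phi$ be the indicator of $S_\tau$. Lemma 10(4) gives
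$$g\ge1-a(\tau)-2b(\tau)\ge\tfrac12,\qquad\operatorname{Var}_\nu\phi\le a(\tau),\qquad\operatorname{Var}_\mu\phi\le2b(\tau).$$
Lemma 17, applied to the competing estimator, yields $q\,a(\tau)+2r\,b(\tau)\ge k/12800$. Since $2r\,b(\tau)\le4r/t\le k/25600$, we obtain $k/a(\tau)\le25600\,q$. ∎

## Appendix

## A Further Discussion on the Results

**Comparison with bridge sampling.** Equating two empirical sums, and the variance formula "inverse overlap minus one", are due to Bennett [Ben76] and Meng and Wong [MW96]. Micaletto [Mic26] proves finite-sample bounds for the optimal bridge estimator. Applied to uniform and degree-proportional vertices, they give accuracy $\varepsilon$ from $O((1+\kappa)k)$ samples when the sample size is chosen from the overlap.

Our algorithm stops by itself, and our lower bounds cover arbitrary estimators on simple graphs. We also measure overlap on edges, which changes the answer when $\kappa$ is small. For copies of $K_{1,3}$, the vertex version of the variance formula is a positive constant, whereas $\kappa=0$.

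**Limits of the results.** Theorems 3, 4 and 6 concern `Degree` and `RandEdge` queries with $n$ unknown. Some cap in Theorem 4 is unavoidable, since $O(n\log n)$ queries recover all degrees with constant probability [BT24]. When $Q(G)$ exceeds $\beta(G)$, we do not determine the optimal dependence on $\varepsilon$ and $\delta$ for estimators that compare names.

## B Proofs for Section 5

*Proof of Lemma 11.* Suppose that $A_s(d)\ge K$ and $B_s(d)\ge K$. The continuous function $A_s-B_s$ is positive near $0$ and negative for large $\tau$, so it has a root. If the root is at most $d$, the common value there is at least $A_s(d)$. Otherwise it is at least $B_s(d)$. So the algorithm has stopped by round $s$.

Each of the two sums reaches $K$ within $(K+1)/\rho$ rounds in expectation, by (D3). This proves the first claim.

For the error, fix $z>1$ and $\tau=zd$, so that $b(\tau)=z\,a(\tau)$. Put
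$$\lambda=\frac{1+z}2>1,\qquad\lambda'=\frac{1+z}{2z}<1,\qquad\Phi_s=\lambda^{A_s(\tau)}\,(\lambda')^{B_s(\tau)}.$$
For $c>0$ and $x\in[0,1]$, convexity gives $c^x\le1+(c-1)x$. So the factor by which $\Phi$ changes in one round has mean at most
$$\exp\big((\lambda-1)a(\tau)+(\lambda'-1)b(\tau)\big)=1 .$$
Thus $\Phi$ is a non-negative supermartingale with $\Phi_0=1$.

Suppose the algorithm stops in round $s$ with $\widetilde d\ge\tau$ and common value $C\ge K$. Monotonicity gives $A_s(\tau)\ge C\ge B_s(\tau)$. Since $\lambda\lambda'>1$, we get $\Phi_s\ge(\lambda\lambda')^K$. By (D4),
$$\Pr[\widetilde d\ge zd]\le\Big(\frac{4z}{(1+z)^2}\Big)^K .$$
The same bound holds for $\Pr[\widetilde d\le d/z]$: take $\tau=d/z$ and exchange $A$ and $B$.

For $z\ge2$, the base of this power is at most $\min(8/9,4/z)$. Therefore
$$\begin{aligned}\mathbb E[R\cdot\mathbf 1_{R\ge2}]&=2\Pr[R\ge2]+\int_2^\infty\Pr[R\ge z]\,dz\\&\le4\Big(\frac89\Big)^K+2\Big(\frac89\Big)^{K-2}\int_2^\infty\frac{16}{z^2}\,dz\le25e^{-K/9}.\qquad∎\end{aligned}$$

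*Proof of Lemma 12.* For part 1, choose $\tau_0$ with $b(\tau_0)=2/t$. If $b(\tau)>2/t$, then $\tau>\tau_0$ and so $B_s(\tau_0)\le K$. This sum has mean $2K$. By (D1), the probability is at most $e^{-K/4}\le\delta$.

For part 2, let $x\ge e$ and choose $\tau_x$ with $b(\tau_x)=1/(xt)$. If $b(\tau)<1/(xt)$, then $B_s(\tau_x)\ge K$. This sum has mean $K/x$. By (D1), the probability is at most $(e/x)^K\le(e/x)^2$. Integrating gives $\mathbb E[1/(t\,b(\tau))]\le2e<6$.

For part 3, let $\bar d$ be the average of $d_{e_i}$ over the sample. At least half the sampled edges have $d_{e_i}\le2\bar d$, and each of them has $Y_{2\bar d}\ge1/2$. So $B_s(2\bar d)\ge s/4\ge K$, which gives $\tau\le2\bar d$. By Lemma 7, $\mathbb E\tau\le4\alpha$.

The same argument over all edges gives $b(4\alpha)\ge1/4$. With $\tau'=\max(\tau,4\alpha)$,
$$\frac1{a(\tau)}\le\frac1{a(\tau')}=\frac{\tau'}{d\,b(\tau')}\le\frac{4(\tau+4\alpha)}d .$$
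Taking expectations finishes the proof. ∎

## C Proofs for Section 6

*Proof of Lemma 15.* Draw $\lfloor16q\rfloor$ vertex samples and $\lfloor16r\rfloor$ edge samples in advance, and abort if the estimator asks for more. Let $\mathcal E$ be the event that it finishes with an output in $(1\pm\varepsilon)d$. On $G$, Markov's inequality gives $\Pr[\mathcal E]\ge7/8-\delta$.

The *fresh oracle* of a graph returns samples with the true degrees, but gives every vertex occurrence a new name. Let $p$ and $p'$ be the probabilities of $\mathcal E$ under the fresh oracles of $G$ and $G'$.

A degree-only estimator behaves identically under the real and fresh oracles. Any other estimator does so unless two samples share a vertex. Depending on their kinds, two samples do this with probability at most $1/n$, $2/n$ or $\sum_v(d_v/m)^2=\beta^{-2}$. By Cauchy–Schwarz, $\beta^{-2}\ge4/n$.

When $q+r\le\beta/32$, there are at most $\beta^2/8$ pairs of samples, so a repetition has probability at most $1/8$. In either case $p\ge3/4-\delta\ge0.65$.

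Now run the estimator on $N$ disjoint copies of $G'$. This graph has the same average degree and the same fresh oracle as $G'$. By the hypothesis on $d'$, the event $\mathcal E$ implies a wrong answer, so it has probability at most $\delta$. The probability of a repetition tends to $0$ as $N\to\infty$. Hence $p'\le\delta$.

Applying (D5) to the samples drawn in advance gives
$$16q\,\mathrm{KL}(P_V\|P_V')+16r\,\mathrm{KL}(P_E\|P_E')\ge0.65\,\ell-\ln2\ge\ell/3,$$
where the last step uses $\ell\ge\ln10$. ∎

*Proof of Lemma 16.* Choose $N$ so that every $Nf(x)$ is an integer divisible by all positive degrees of $G$. Take $Nf(e)$ vertex-disjoint copies of each edge $e$, and $Nf(v)$ copies of each isolated vertex $v$. For each non-isolated $v$, split the copies of $v$ into groups of size $d_v$, and merge each group into one vertex.

The result is a loopless multigraph in which every vertex arising from $v$ has degree $d_v$. It has $Nm\,\mu[f]$ edges. Its number of vertices is
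$$N\sum_{v\text{ isolated}}f(v)+N\sum_{uv\in E}f(uv)\Big(\frac1{d_u}+\frac1{d_v}\Big)=Nn\,\nu[f].$$

To remove parallel edges, order the vertices and number the edges $1,\dots,J$. Replace each vertex $x$ by $\{x\}\times\mathbb Z_J$. Replace the $j$-th edge $xy$, where $x<y$, by the edges $(x,i)(y,i+j)$ for $i\in\mathbb Z_J$. Parallel edges get different shifts, so the resulting graph $G'$ is simple. Degrees are preserved and all counts are multiplied by $J$. Hence $d'=d\,\mu[f]/\nu[f]$.

A uniform edge of $G'$ arises from $e$ with probability $\mu^f(e)$. So $P_E$ and $P_E'$ are the images of $\mu$ and $\mu^f$ under the same map.

For vertices, consider the random map that fixes each isolated vertex and sends an edge to one of its endpoints, with probability inversely proportional to the degree. Under $\nu^f$, it returns a non-isolated $v$ with probability
$$\frac1{n\,\nu[f]}\sum_{e\ni v}\frac{f(e)}{d_v},$$
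and an isolated $v$ with probability $f(v)/(n\,\nu[f])$. In both cases this is the fraction of vertices of $G'$ that arise from $v$. Under $\nu$, the map returns a uniform vertex of $G$.

Both divergence bounds now follow from the data processing inequality. ∎

## D Concentration Inequalities

We use the following standard facts. In (D1) and (D2), $Z$ is a sum of $s$ independent variables in $[0,1]$ and $\lambda=\mathbb EZ$.

- **(D1) Chernoff.** $\Pr[Z\le\lambda/2]\le e^{-\lambda/8}$, and $\Pr[Z\ge K]\le(e\lambda/K)^K$ for $K\ge\lambda$.
- **(D2) Hoeffding.** Each of $\Pr[Z\ge\lambda+\varepsilon s]$ and $\Pr[Z\le\lambda-\varepsilon s]$ is at most $e^{-2\varepsilon^2s}$.
- **(D3) Wald.** Partial sums of i.i.d. variables in $[0,1]$ with mean $p>0$ reach $K$ after at most $(K+1)/p$ terms in expectation.
- **(D4) Ville.** A non-negative supermartingale starting at $1$ ever reaches $c$ with probability at most $1/c$.
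- **(D5) Divergence.** KL divergence is additive over independent samples. It does not increase when the same random map is applied to both distributions. In particular, if an event has probabilities $p$ and $p'$ under $P$ and $P'$, then $\mathrm{KL}(P\|P')\ge p\ln(1/p')-\ln2$.
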